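\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Resonant coupling of the scissors modes of a Bose-Einstein condensate at all rational frequency ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all resonances between two nondegenerate scissors modes of a Bose-Einstein condensate in the Thomas-Fermi limit, retaining the breathing modes and the third scissors mode. Earlier calculations found a resonance only at the frequency ratio $1:2$, with a coupling of seventh order. We prove that every rational ratio $p:q$ in lowest terms is resonant. The coupling first appears at order $2(p+q)-1$, and it is nonzero for all but finitely many of the trap shapes with that ratio. The $1:2$ coupling is thus of fifth order, and we obtain it in closed form. For a generic trap and a small amplitude $\epsilon$, the largest fraction of the energy that the two modes exchange near resonance is of order $\epsilon^{p+q-2}$.
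\end{abstract}

\maketitle

\section{Introduction}

The scissors modes of a trapped Bose-Einstein condensate were proposed \cite{guery} and observed \cite{marago} as a signature of superfluidity. Interest in their nonlinear dynamics began when Hodby {\it et al.} saw an enhanced damping of one scissors mode in traps where its frequency is twice that of another \cite{hodby}. Parity forbids the direct decay of one scissors quantum into two \cite{hech,khawaja}, so a coupling between the two modes has to be of higher order.

Al Khawaja and Stoof searched for such couplings with a gaussian trial function, freezing the breathing modes and the third scissors mode \cite{khawaja}. Up to ninth order they found only the frequency ratios $1:1$ and $1:2$ to be resonant, the latter through terms of seventh order. A calculation with a more general trial function gave the same two conditions \cite{khawaja2}. Mizoguchi {\it et al.} later restored terms missing from the lagrangian of Ref.~\cite{khawaja} and studied the mixing of all six quadrupolar modes through the quadratic terms of the equations of motion \cite{mizoguchi}. To our knowledge, no resonant coupling between two scissors modes of different frequency has been calculated with all six modes present.

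Here we do so to arbitrary order, and the outcome differs from the earlier picture in three ways. First, every rational ratio is resonant. Second, the $1:2$ resonance is already present at fifth order, with a coupling constant that vanishes for exactly one trap shape. Third, in a generic trap the nonlinear frequency shifts prevent a complete conversion at small amplitudes, however the detuning is chosen.

Listing the terms that symmetry allows is easy. The difficulty is to show that infinitely many coupling constants, each a sum of many contributions of either sign, do not vanish. We use the fact that each of them is a rational function of the trap shape, which can be continued to unphysical traps. In one such limit the dynamics becomes integrable. The first correction to this limit can be evaluated for all ratios at once, and a divisibility argument shows that it is never zero.

Section~\ref{sec:eom} gives the equations of motion. In Sec.~\ref{sec:res} we identify the possible resonances and derive a recursion for their coupling constants, which we evaluate in Sec.~\ref{sec:coupling}. Section~\ref{sec:dyn} treats the exchange of energy, and Sec.~\ref{sec:concl} contains our conclusions.

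\section{Equations of motion and mode frequencies}
\label{sec:eom}

We take the trapping potential to be $\frac12 m\,{\bf r}\cdot K{\bf r}$, where $K={\rm diag}(K_x,K_y,K_z)$ and $K_i=\omega_i^2$. At zero temperature and in the Thomas-Fermi limit, the density $\rho$ and the velocity ${\bf v}$ obey
\begin{equation}
\partial_t\rho+\nabla\cdot(\rho{\bf v})=0,\qquad
\partial_t{\bf v}+({\bf v}\cdot\nabla){\bf v}=-K{\bf r}-\frac{T^{2B}}{m}\nabla\rho ,
\end{equation}
with $T^{2B}>0$ the interaction strength. These equations have well-known exact solutions in which the cloud remains an ellipsoid \cite{dalfovo,meister}. Inside the cloud we put $T^{2B}\rho/m={\rm const}(t)-\frac12{\bf r}\cdot A{\bf r}$ and ${\bf v}=V{\bf r}$, with symmetric matrices $A(t)$ and $V(t)$. Then
\begin{equation}
\dot V+V^2+K=A,\qquad \dot A+VA+AV+(\tr V)A=0 .
\label{VA}
\end{equation}
In terms of the matrix $\Sigma\propto\langle{\bf r}{\bf r}^\top\rangle$ defined by $A=\Sigma^{-1}/\sqrt{\det K\Sigma}$, the second equation becomes $\dot\Sigma=V\Sigma+\Sigma V$. Both equations follow from the lagrangian $\frac12\tr(V\dot\Sigma)-H$, where
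\begin{equation}
H=\tfrac12\tr(V\Sigma V)+\tfrac12\tr(K\Sigma)+(\det K\Sigma)^{-1/2}
\label{H}
\end{equation}
is the energy in units of the equilibrium interaction energy. The gaussian trial function of Ref.~\cite{khawaja} leads to the same hamiltonian when the quantum pressure, which is proportional to $\tr\Sigma^{-1}$, is dropped.

It is convenient to eliminate $A$. With $V=iW$ and $D=-i\,d/dt$ we have $A=K-DW-W^2$, and Eq.~(\ref{VA}) reduces to
\begin{equation}
E[W]\equiv D^2W-KW-WK-K\tr W+2D(W^2)+2W^3+(\tr W)(DW+W^2)=0 .
\label{E}
\end{equation}
This equation is exact. Note that the trap enters only its linear terms.

The linear terms give the scissors frequencies
\begin{equation}
\Omega_1^2=K_x+K_y,\qquad \Omega_2^2=K_x+K_z,\qquad \Omega_3^2=K_y+K_z
\end{equation}
of $W_{xy}$, $W_{xz}$ and $W_{yz}$. The diagonal elements describe the three breathing modes. Their squared frequencies $\Omega_4^2,\Omega_5^2,\Omega_6^2$ are the eigenvalues of the matrix $B_{ij}=K_i(1+2\delta_{ij})$, i.e., the zeros of
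\begin{equation}
\chi(z)=z^3-3(K_x+K_y+K_z)z^2+8(K_xK_y+K_xK_z+K_yK_z)z-20K_xK_yK_z .
\end{equation}
Any two scissors modes share an axis, so we lose nothing by studying modes 1 and 2. Equal frequencies occur only for a trap that is symmetric about the shared axis. We leave this case aside and take $\Omega_1<\Omega_2$.

We introduce complex mode amplitudes with $i\dot a_j=\partial H/\partial a_j^*$, such that the quadratic part of $H$ is $\sum_j\Omega_jI_j$ with $I_j=|a_j|^2$. The conjugate pair $(\Sigma_{xy},V_{xy})$ contributes $\frac12(K_x^{-1}+K_y^{-1})V_{xy}^2+\frac12K_xK_y\Sigma_{xy}^2$ to this part, and similarly for $xz$. Hence
\begin{equation}
W_{xy}=\ell_1(a_1^*-a_1),\quad W_{xz}=\ell_2(a_2^*-a_2),\qquad
\ell_1^2=\frac{K_xK_y}{2\Omega_1},\quad \ell_2^2=\frac{K_xK_z}{2\Omega_2}.
\label{ell}
\end{equation}

\section{Resonances beyond linear response}
\label{sec:res}

The term $2D(W^2)$ in Eq.~(\ref{E}) shows that modes 1 and 2 drive the other modes already at second order. The latter therefore cannot be frozen. We include their forced motion by means of the Birkhoff normal form \cite{akn}, which we now recall.

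To a monomial $\prod_j(a_j^*)^{m_j}a_j^{m_j'}$ we assign the integer vector ${\bf k}={\bf m}-{\bf m}'$. For any degree $M$ there is an analytic, near-identity canonical transformation that removes from $H$ all monomials of degree at most $M$ with ${\bf k}\cdot{\boldsymbol\Omega}\neq0$. Its generators are obtained by dividing these monomials by their frequencies, so it preserves the symmetries of the trap. From now on $a_j$ denotes the transformed amplitudes, and Eq.~(\ref{ell}) gives the linear parts of $W_{xy}$ and $W_{xz}$.

A remaining monomial transfers quanta between modes 1 and 2 alone if ${\bf k}=(k_1,k_2,0,0,0,0)\neq0$. The reflection $y\to-y$ reverses $a_1$ and $a_3$, and $z\to-z$ reverses $a_2$ and $a_3$. Thus $k_1$ and $k_2$ must both be even, as is familiar from other systems with mirror symmetries \cite{verhulst}. If $\Omega_1/\Omega_2$ is irrational, no such monomial remains at any order. If $\Omega_1/\Omega_2=p/q$ with coprime integers $p<q$, then ${\bf k}$ must be a multiple of
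\begin{equation}
{\bf k}_0=(2q,-2p,0,0,0,0).
\end{equation}
We abbreviate $n=q+p$ and $d=q-p$, and choose the unit of time such that $\Omega_1=p$ and $\Omega_2=q$. The traps with this ratio form the family
\begin{equation}
K_x=s,\qquad K_y=p^2-s,\qquad K_z=q^2-s,\qquad 0<s<p^2 .
\label{family}
\end{equation}

Within this family, a resonance that involves any of the other modes is accidental. To see this, fix ${\bf k}$ with $(k_3,\dots,k_6)\ne0$. The product of ${\bf k}\cdot{\boldsymbol\Omega}$ over all signs of $\Omega_3,\dots,\Omega_6$ and all permutations of $\Omega_4,\Omega_5,\Omega_6$ is a polynomial in $s$. For $s\to\infty$ we have $\Omega_3^2/s\to-2$, and $B/s$ tends to a matrix with the simple eigenvalues $-2$ and $(-1\pm\sqrt{41})/2$. Each of the four frequencies is therefore $\sqrt s$ times a power series in $1/s$. The square roots of the three eigenvalues are rationally independent, since one is real and the other two are imaginary with an irrational ratio. A factor of the product can thus vanish identically only if $k_1p+k_2q=0$ and $\Omega_3^2$ is identically an eigenvalue of $B$. This is excluded by
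\begin{equation}
\chi(\Omega_3^2)=(K_z-K_y)^2(5K_x-2K_y-2K_z).
\end{equation}
Hence ${\bf k}\cdot{\boldsymbol\Omega}=0$ holds for only finitely many $s$.

We fix any $M\ge3n$ and call $s$ generic if no accidental resonance with $\sum_j|k_j|\le M$ occurs. This excludes finitely many values. For generic $s$,
\begin{equation}
H=h({\bf I})+\left[g\,(a_1^*)^{2q}a_2^{2p}+{\rm c.c.}\right]+R+O(|a|^{M+1}),
\label{NF}
\end{equation}
where $h={\rm const}+\sum_j\Omega_jI_j+\frac12\sum_{j,l}h_{jl}I_jI_l+\cdots$ is a polynomial. The monomials in $R$ have degree at least $2n+2$, and their ${\bf k}$ is a multiple of ${\bf k}_0$. The term with $g$ converts $2p$ quanta of the upper mode into $2q$ quanta of the lower one. It is of order $2n-1$ in the equations of motion.

To find $g$ we do not need the full transformation. Consider a power series $W(\xi,\eta)$ on which $D$ acts as
\begin{equation}
D=p\,\xi\partial_\xi-q\,\eta\partial_\eta .
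\end{equation}
It has no constant term, and its only linear terms are $W_{xy}=\xi$ and $W_{xz}=\eta$. In accordance with the reflections, $\xi^j\eta^l$ occurs on the diagonal if $j$ and $l$ are even, in $W_{xy}$ if only $j$ is odd, in $W_{xz}$ if only $l$ is odd, and in $W_{yz}$ if both are odd.

We solve $E[W]=0$ degree by degree. With $\nu=pj-ql$, the coefficient of $\xi^j\eta^l$ follows from lower ones upon division by $\chi(\nu^2)$, $\nu^2-p^2$, $\nu^2-q^2$ or $\nu^2-\Omega_3^2$, respectively. Through degree $2n-1$ the first and the last of these are nonzero for generic $s$. Apart from the linear terms, the other two first vanish at $(j,l)=(2q-1,2p)$ and $(2q,2p-1)$. The series is therefore unique through degree $2n-2$. At degree $2n-1$ two coefficients are arbitrary, and two terms of $E$ cannot be removed,
\begin{equation}
E_{xy}=c_1\,\xi^{2q-1}\eta^{2p},\qquad E_{xz}=c_2\,\xi^{2q}\eta^{2p-1}.
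\label{c12}
\end{equation}
By construction $c_1$ and $c_2$ are rational functions of $s$ with rational coefficients.

To relate them to $g$, we express $W$ in the amplitudes of Eq.~(\ref{NF}) and treat $a_j$ and $a_j^*$ as independent. Equation~(\ref{E}) is then an identity between power series, with $D$ replaced by the derivation ${\cal D}$ given by ${\cal D}a_j^*=\partial H/\partial a_j$ and ${\cal D}a_j=-\partial H/\partial a_j^*$. We restrict this identity to the plane on which only $\xi=\ell_1a_1^*$ and $\eta=-\ell_2a_2$ are nonzero. All $I_j$ vanish there. Through degree $2n-1$ the derivation ${\cal D}$ thus reduces to $D$, except for the two transverse components
\begin{equation}
{\cal D}a_1=-2qg\,(a_1^*)^{2q-1}a_2^{2p},\qquad {\cal D}a_2^*=2pg\,(a_1^*)^{2q}a_2^{2p-1}.
\end{equation}
To this degree they matter only in ${\cal D}^2W$, and only when acting on the linear part of $W$. Off the plane the right-hand sides also contain $-pa_1$ and $qa_2^*$, and the two monomials have the frequencies $-p$ and $q$. On the plane we therefore have
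\begin{equation}
{\cal D}^2a_1=4pqg\,(a_1^*)^{2q-1}a_2^{2p},\qquad {\cal D}^2a_2^*=4pqg\,(a_1^*)^{2q}a_2^{2p-1}.
\end{equation}
The restriction of $W$ is thus the series constructed above, with $E_{xy}=\ell_1{\cal D}^2a_1$ and $E_{xz}=-\ell_2{\cal D}^2a_2^*$. Comparison with Eq.~(\ref{c12}) gives
\begin{equation}
g=\frac{\ell_1^{2q-2}\ell_2^{2p}}{4pq}\,c_1=\frac{\ell_1^{2q}\ell_2^{2p-2}}{4pq}\,c_2 .
\label{gc}
\end{equation}
In particular, $g$ is a real rational function of $s$. The argument involves only those terms of $H$ that are at most linear in the variables transverse to the plane. Equation~(\ref{gc}) therefore holds also for a nongeneric $s$, as long as the denominators $\chi(\nu^2)$ and $\nu^2-\Omega_3^2$ of the recursion do not vanish.

\section{The coupling constants}
\label{sec:coupling}

A rational function either vanishes identically or has finitely many zeros. We decide between these alternatives by expanding $c_1$ for $s\to\infty$. This is a purely algebraic operation on the recursion, so it does not matter that $K_y$ and $K_z$ become negative.

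We decompose $W$ into the element $w=W_{xx}$, the vector $u=(W_{xy},W_{xz})^\top$, and the remaining $2\times2$ block $G$. In the recursion, the inverse of the linear operator is independent of $s$ for $u$, and it is $O(1/s)$ for $w$ and $G$. The nonlinear terms do not contain $s$. By induction, all coefficients are power series in $1/s$, with $w,G=O(1/s)$. The corresponding blocks of Eq.~(\ref{E}) read
\begin{equation}
-s(2w+\tr W)+2D(u\cdot u)=O(1/s),\qquad s(2G+\tr W)+2D(uu^\top)=O(1/s).
\end{equation}
Subtracting the first equation from the trace of the second gives $5s\tr W=O(1/s)$. Up to $O(s^{-2})$ we thus have $\tr W=0$, $w=D(u\cdot u)/s$ and $G=-D(uu^\top)/s$.

To first order these quantities enter the equation for $u$ only through $2D(wu+Gu)$. We write $u^\perp=(-u_2,u_1)^\top$, $u\wedge v=u^\perp\cdot v$ and $L=u\wedge Du$. Since $(u\cdot Du)u-(u\cdot u)Du=-Lu^\perp$, we obtain
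\begin{equation}
\begin{pmatrix}E_{xy}\\E_{xz}\end{pmatrix}
=D^2u-\Lambda u+2(u\cdot u)u-\frac2s\,D(Lu^\perp)+O(s^{-2}),
\qquad \Lambda={\rm diag}(p^2,q^2).
\label{garnier}
\end{equation}

For $s=\infty$ this is the integrable Garnier system \cite{garnier}. The series we need is a formal version of its soliton solution, which is known from nonlinear optics \cite{christo,stalin}. With $X=\xi^2/4p^2$, $Y=\eta^2/4q^2$ and $\kappa=n/d$, it is
\begin{equation}
u=\frac f\tau,\qquad f=\begin{pmatrix}\xi(1-\kappa Y)\\ \eta(1+\kappa X)\end{pmatrix},\qquad
\tau=1+X+Y+\kappa^2XY .
\label{soliton}
\end{equation}
Indeed, substitution verifies the polynomial identities $\tau D^2\tau-(D\tau)^2=f\cdot f$ and $\tau D^2f-2D\tau\,Df+fD^2\tau=\tau\Lambda f$, which imply $D^2u-\Lambda u+2(u\cdot u)u=0$. Because this solution exists to all orders, $c_1$ and $c_2$ vanish for $s=\infty$, and we must go to first order in $1/s$. In the rest of this section $u$ stands for Eq.~(\ref{soliton}).

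Let $\langle\,\cdot\,\rangle$ denote the coefficient of $\xi^{2q}\eta^{2p}$ in a power series, and let $\partial=\xi\partial_\xi$. For every series $\Phi$ we have
\begin{equation}
\langle D\Phi\rangle=0,\qquad \langle\partial\Phi\rangle=2q\langle\Phi\rangle .
\end{equation}
The first relation allows partial integration. It makes the linearized Garnier operator $D^2-\Lambda+2u\cdot u+4uu^\top$ symmetric. This operator annihilates $\partial u$, because $\partial$ commutes with $D$. If we multiply the $1/s$ term of Eq.~(\ref{garnier}) by $\partial u=(\xi,0)^\top+\cdots$ and apply $\langle\,\cdot\,\rangle$, the unknown correction to $u$ therefore drops out. We are left with
\begin{equation}
\lim_{s\to\infty}s\,c_1=2\langle L\,u\wedge D\partial u\rangle
=q\langle L^2\rangle-\langle(DL)\,u\wedge\partial u\rangle ,
\label{meln}
\end{equation}
where we used $2u\wedge D\partial u=\partial L+D(u\wedge\partial u)$.

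In terms of $Z=\xi\eta/\tau$ and $e_\pm=(X\pm Y)/\tau$, Eq.~(\ref{soliton}) gives
\begin{equation}
L=-nZ,\qquad u\wedge\partial u=-\frac{\xi\eta(1-\kappa X)(1-\kappa Y)}{\tau^2}=-Z\Big(1-\frac{2q}{d}\,e_+\Big).
\end{equation}
The right-hand side of Eq.~(\ref{meln}) thus equals $qn^2\langle Z^2\rangle+(nq/d)\langle e_+D(Z^2)\rangle$.

To evaluate the last term we introduce $\theta_\pm=X\partial_X\pm Y\partial_Y$, so that $D=n\theta_--d\,\theta_+$ and $\langle\theta_-\Phi\rangle=d\langle\Phi\rangle$. Direct differentiation yields
\begin{equation}
\frac{\theta_+Z^2}{Z^2}=2\,\frac{\theta_+e_+}{e_+},\qquad
\theta_-Z^2=-2e_-Z^2,\qquad \theta_-e_+=e_-(1-e_+).
\end{equation}
These combine to
\begin{equation}
e_+D(Z^2)=\tfrac23\,D(e_+Z^2)+\tfrac n3\,\theta_-Z^2 .
\end{equation}
Hence $\langle e_+D(Z^2)\rangle=nd\langle Z^2\rangle/3$, and
\begin{equation}
\lim_{s\to\infty}s\,c_1=\tfrac43\,qn^2\langle Z^2\rangle .
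\end{equation}

Finally we write $\tau=(1+X)(1+Y)-(1-\kappa^2)XY$, with $1-\kappa^2=-4pq/d^2$, and expand
\begin{equation}
\frac1{\tau^2}=\sum_{j\ge0}\frac{(j+1)(1-\kappa^2)^j(XY)^j}{[(1+X)(1+Y)]^{j+2}} .
\end{equation}
The coefficient of $X^{q-1-j}$ in $(1+X)^{-j-2}$ is $(-1)^{q-1-j}\binom q{j+1}$. The coefficient of $X^{q-1}Y^{p-1}$ in $\tau^{-2}$ is therefore $(-1)^npq\,F_{pq}$, where
\begin{equation}
F_{pq}=\sum_{j=0}^{p-1}\frac1{j+1}\binom{p-1}j\binom{q-1}j\Big(-\frac{4pq}{d^2}\Big)^j .
\label{F}
\end{equation}
Thus $\langle Z^2\rangle=(-1)^npq\,F_{pq}(2p)^{2-2q}(2q)^{2-2p}$. Inserting $\ell_1^2\simeq-s^2/2p$ and $\ell_2^2\simeq-s^2/2q$ into Eq.~(\ref{gc}), we arrive at
\begin{equation}
g=-\frac{n^2F_{pq}}{6\,(2p)^{3q-3}(2q)^{3p-3}}\;s^{2n-3}+O(s^{2n-4}).
\label{asym}
\end{equation}

The sum in Eq.~(\ref{F}) alternates in sign, but it cannot vanish. Let $r$ be a prime factor of $q$. It does not divide $d$, because $p$ and $q$ are coprime. For $j\ge1$ the number $(4pq)^j$ contains more factors of $r$ than $j+1$ does, since $r^j>j+1$ for odd $r$ and $8^j>j+1$ for $r=2$. Each term with $j\ge1$ is thus a fraction whose numerator is divisible by $r$ and whose denominator is not. The same holds for their sum, which consequently cannot cancel the term $j=0$, equal to 1.

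This proves our main result. {\it For every pair of coprime integers $p<q$, the coupling constant $g$ is nonzero for all but finitely many of the traps with $\Omega_1/\Omega_2=p/q$. The two scissors modes are then resonantly coupled at order $2(p+q)-1$ in the equations of motion, and at no lower order.} The resonant traps are therefore dense among all traps. For example, the ratio $1:3$ is resonant at seventh order, and $1:4$ and $2:3$ are resonant at ninth order. These orders lie within the range examined in Ref.~\cite{khawaja}.

For the ratio $1:2$ the recursion can be carried out for arbitrary $s=\omega_x^2/(\omega_x^2+\omega_y^2)$. We do this in Appendix~\ref{app:g} and find
\begin{equation}
g=-\frac{3\,s^3(1-s)^2(4-s)\,P(s)}{16\,(2-s)^4(3+5s)^2\,Q(s)},
\label{g12}
\end{equation}
where
\begin{align}
P(s)&=125s^6-75s^5+1695s^4-10549s^3-3276s^2+48624s-14400,\\
Q(s)&=192+172s-7s^2-5s^3 .
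\end{align}
Equation~(\ref{g12}) holds for every $0<s<1$, because no denominator of the recursion vanishes there. In $W_{yz}$ the frequency $\nu$ is odd, whereas $3<\Omega_3^2<5$. On the diagonal $\nu$ is even, whereas $\chi(4)=-4(2-s)^2(3+5s)\neq0$ and the eigenvalues of $B$ are positive with sum $3(5-s)<16$.

On this interval $P'>48624-6552-31647-375>0$, and $P(0.30)<0<P(0.31)$. The fifth-order coupling thus vanishes for exactly one trap, with $\omega_x:\omega_y:\omega_z\approx1:1.5:3.5$. This shows that the exceptions in our main result cannot be omitted. The coupling is nonzero throughout the range $0.6\le\omega_y/\omega_x\le1.05$ explored in Ref.~\cite{hodby}.

The value $s=1/2$ is the axially symmetric trap with $\omega_z/\omega_x=\sqrt7$, which was left open in Ref.~\cite{khawaja}. Here mode 1 is degenerate with the $x^2-y^2$ mode, which we label 4, and mode 2 is degenerate with mode 3. Four lower quanta carry an angular momentum $0$, $\pm4$ or $\pm8$, and two upper quanta carry $0$ or $\pm2$. Only the combination with zero angular momentum can couple. The complete term that converts two upper quanta into four lower ones is therefore
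\begin{equation}
g\,\big(a_1^{*2}+a_4^{*2}\big)^2\big(a_2^2+a_3^2\big)+{\rm c.c.},\qquad g=-\frac{1601}{418176}.
\end{equation}

\section{Exchange of energy near resonance}
\label{sec:dyn}

The resonant term competes with the frequency shifts in Eq.~(\ref{NF}), which are of lower order. In Appendix~\ref{app:h} we obtain
\begin{equation}
h_{11}=\frac{6K_x^2K_y^2(8p^2-5K_z)}{p^2\chi(4p^2)},\quad
h_{22}=\frac{6K_x^2K_z^2(8q^2-5K_y)}{q^2\chi(4q^2)},\quad
h_{12}=\frac{K_x^2K_yK_z}{pq\,(p^2q^2-K_x^2)} .
\label{kerr}
\end{equation}
The combination that detunes the resonance as quanta are converted is
\begin{equation}
b=q^2h_{11}-2pq\,h_{12}+p^2h_{22}.
\end{equation}
For $s\to\infty$ we have $b/s^2\to2-\frac32(q^2/p^2+p^2/q^2)<0$, so $b$ too has only finitely many zeros. For the ratio $1:2$ it has none in the physical range. In that case $h_{11}>0$ and
\begin{equation}
\frac{h_{11}h_{22}}{h_{12}^2}=\frac94\,\frac{(12-5s)(27+5s)}{Q(s)}\,\frac{(2+s)^2}{3+5s}>\frac94\cdot\frac{224}{352}>1 ,
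\end{equation}
which implies $b>0$ for $0<s<1$.

Once $g$ and $b$ are known to be nonzero, the dynamics follows from the standard treatment of a higher-order resonance \cite{akn,sanders}. We fix a generic $s$ with $gb\ne0$ and allow a small detuning $\Delta=q\Omega_1-p\Omega_2$ by varying $K_z$. Removing the same monomials as for $\Delta=0$, we keep the form of Eq.~(\ref{NF}), with coefficients that are analytic in $\Delta$. All estimates below are uniform for $\Delta$ in a small fixed interval around zero.

Let all six amplitudes be $O(\epsilon)$ initially. They remain so, since the equilibrium is a nondegenerate minimum of $H$. The quantities $pI_1+qI_2$ and $I_3,\dots,I_6$ are changed only by the last term of Eq.~(\ref{NF}). With $J=[I_1(t)-I_1(0)]/2q$, this gives
\begin{equation}
{\bf I}(t)={\bf I}(0)+J{\bf k}_0+O(\epsilon^{2n})\qquad\text{for }|t|\le\epsilon^{2n-M-1}.
\end{equation}
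During this time, conservation of energy requires
\begin{equation}
U(J)\equiv h\big({\bf I}(0)+J{\bf k}_0\big)-h\big({\bf I}(0)\big)=O(\epsilon^{2n}).
\end{equation}
The second derivative $U''=4b+O(\Delta)+O(\epsilon^2)$ is bounded away from zero. On its way from 0 to $J$ the solution passes through $J/2$, and $U(J)-2U(J/2)+U(0)=U''(\tilde J)J^2/4$ for some intermediate $\tilde J$. It follows that
\begin{equation}
J=O(\epsilon^{n})\qquad\text{for }|t|\le\epsilon^{2n-M-1}.
\label{bound}
\end{equation}

This bound is attained. We take $I_1(0)$ and $I_2(0)$ to be fixed positive multiples of $\epsilon^2$. Since $U'(0)=2\Delta+O(\epsilon^2)$, we can choose a detuning of order $\epsilon^2$ for which $U'(0)=0$. Let $\phi$ be the phase of $(a_1^*)^{2q}a_2^{2p}$. Using Eq.~(\ref{bound}) and $n\ge3$, Hamilton's equations become
\begin{equation}
\dot J=2g\,I_1^qI_2^p\sin\phi+O(\epsilon^{2n+1}),\qquad
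\dot\phi=4bJ+O(\epsilon^{n+1}),
\end{equation}
where $I_1$ and $I_2$ now denote the initial values. In the variables $J/\epsilon^n$ and $\epsilon^nt$ this is a pendulum with a perturbation of order $\epsilon$. By Gronwall's inequality the solution follows the pendulum to this accuracy on any fixed interval of $\epsilon^nt$. Such intervals are covered by Eq.~(\ref{bound}) because $M\ge3n$.

If $\phi$ starts at a distance $\phi_0<\pi$ from the stable point of the pendulum, $J$ oscillates between $\pm J_{\max}$. This amplitude, and the frequency of small oscillations, are
\begin{equation}
J_{\max}=\sqrt{2\,|g/b|\,I_1^qI_2^p}\;\sin\frac{\phi_0}2,\qquad
\omega_{\rm ex}=\sqrt{8\,|gb|\,I_1^qI_2^p}.
\label{pend}
\end{equation}
The two modes thus exchange a fraction of order $\epsilon^{p+q-2}$ of their energy, in a time of order $\epsilon^{-(p+q)}$. By Eq.~(\ref{bound}), no other choice of small detuning or initial state gives a larger order of magnitude.

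For the ratio $1:2$ the fraction is linear in the amplitude. The mode energies in the original variables differ from $\Omega_jI_j$ by $O(\epsilon^3)$, so they obey the same bound. The monotonic depletion of the upper mode found in Ref.~\cite{khawaja} therefore does not occur at small amplitudes in a generic trap, within the times covered by Eq.~(\ref{bound}).

\section{Summary and conclusion}
\label{sec:concl}

We have shown that two scissors modes of different frequency resonate at every rational frequency ratio, apart from finitely many trap shapes for each ratio, and at no irrational one. For the ratio $p:q$ the elementary process turns $2p$ quanta into $2q$ quanta. For $1:2$ it is of fifth order, with the strength given in Eq.~(\ref{g12}). Together with Eqs.~(\ref{kerr}) and (\ref{pend}), this fixes the depth and the frequency of the resulting beats without free parameters.

These results concern exact solutions of the hydrodynamic equations. They extend to the gaussian approximation with a sufficiently weak quantum pressure. That term respects the reflections and changes the coefficients of Eq.~(\ref{NF}) continuously, so a given resonance with $gb\ne0$ is merely displaced.

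We have not studied the stability of the ellipsoidal motion against other collective modes, nor thermal or quantum fluctuations. The estimates of Sec.~\ref{sec:dyn} also require small amplitudes, and they are not uniform near nongeneric traps such as the axially symmetric one. We therefore do not claim to explain the damping observed in Ref.~\cite{hodby}. Our results do show that a large transfer of energy between the two modes needs one of these further ingredients. A direct test of the theory would be to excite both modes in a strongly triaxial trap with ratio $1:2$ and look for beats whose frequency grows as the third power of the amplitude.

\appendix

\section{The coupling constant for the ratio $1:2$}
\label{app:g}

For $p=1$ and $q=2$, the constant $c_2$ is the coefficient of $\xi^4\eta$ in $E_{xz}$. Only terms at most linear in $\eta$ are needed, so we write
\begin{equation}
W_{ii}=\alpha_i\xi^2+\beta_i\xi^4,\quad W_{xy}=\xi+u_3\xi^3,\quad
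W_{xz}=\eta(1+v_2\xi^2),\quad W_{yz}=\eta(r_1\xi+r_3\xi^3).
\end{equation}
With $T=\alpha_x+\alpha_y+\alpha_z$ and $\sigma=2-s$, the coefficients of $\xi^2$, $\xi\eta$, $\xi^3$, $\xi^2\eta$, $\xi^3\eta$ and $\xi^4$ in Eq.~(\ref{E}) give, in this order,
\begin{align}
(4-B)\alpha&=-4(1,1,0)^\top,\\
\sigma r_1&=-1,\\
8u_3&=-6(\alpha_x+\alpha_y)-2-T,\\
2v_2&=1-T,\\
2\sigma r_3&=2[(\alpha_y+\alpha_z)r_1+u_3+v_2]+2r_1+3T-Tr_1,\\
(16-B)\beta&=-S. \label{beta}
\end{align}
The source in the last equation is
\begin{align}
S_x&=8(\alpha_x^2+2u_3)+4\alpha_x+2\alpha_y+T(2\alpha_x+1),\nonumber\\
S_y&=8(\alpha_y^2+2u_3)+4\alpha_y+2\alpha_x+T(2\alpha_y+1),\\
S_z&=8\alpha_z^2+2T\alpha_z .\nonumber
\end{align}
The coefficient of $\xi^4\eta$ is $c_2=2(\beta_x-\beta_y+\beta_z)+C$, where
\begin{align}
C={}&4[(\alpha_x+\alpha_z)v_2+r_3+u_3r_1]+T(\alpha_x+\alpha_z+r_1)\nonumber\\
&+2[\alpha_x^2+\alpha_x\alpha_z+\alpha_z^2+2u_3+v_2+Tr_1].
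\end{align}

In terms of ${\cal N}=\sigma^2(13-5\sigma)=(2-s)^2(3+5s)$, the solution is
\begin{align}
{\cal N}\alpha&=(10\sigma^2-20\sigma-12,\;2\sigma-10\sigma^2,\;12+6\sigma)^\top,\qquad {\cal N}T=-12\sigma,\nonumber\\
4{\cal N}u_3&=36+60\sigma-13\sigma^2+5\sigma^3,\nonumber\\
{\cal N}^2S_x&=1152+4128\sigma+3008\sigma^2-1944\sigma^3-376\sigma^4+420\sigma^5-100\sigma^6,\nonumber\\
{\cal N}^2S_y&=1544\sigma^2+1868\sigma^3-1116\sigma^4+620\sigma^5-100\sigma^6,\\
{\cal N}^2S_z&=1152+864\sigma+144\sigma^2,\nonumber\\
{\cal N}^2C&=-336+136\sigma+660\sigma^2+550\sigma^3-120\sigma^4-50\sigma^5 .\nonumber
\end{align}
The determinant of Eq.~(\ref{beta}) is $\chi(16)=4Q$, with $Q=468-84\sigma-37\sigma^2+5\sigma^3$. Inverting that equation gives
\begin{equation}
-2Q(\beta_x-\beta_y+\beta_z)=4(6-\sigma)(5-\sigma)S_x+6(\sigma^2-4)S_y+4(6+\sigma)(5-\sigma)S_z .
\end{equation}
Collecting terms, we find
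\begin{equation}
Q{\cal N}^2c_2=6(\sigma^2-4)\big(125\sigma^6-1425\sigma^5+8445\sigma^4-20011\sigma^3-1890\sigma^2+18828\sigma+18072\big).
\end{equation}
The right-hand side equals $-6s(4-s)P(s)$. Since Eq.~(\ref{gc}) gives $g=s^2(1-s)^2c_2/32$, we obtain Eq.~(\ref{g12}). For large $s$ it behaves as $-3s^3/16$, in agreement with the independent derivation of Eq.~(\ref{asym}).

\section{The frequency shifts}
\label{app:h}

We insert $W_{xy}=\xi-\xi^*+\cdots$ and $W_{xz}=\zeta-\zeta^*+\cdots$ into Eq.~(\ref{E}), where $\xi=\ell_1a_1^*$ and $\zeta=\ell_2a_2^*$. To third order $D\xi=(p+\delta)\xi$, with $\delta=h_{11}I_1+h_{12}I_2$.

At second order the source is $2D(W^2)$, which has no static part. The diagonal elements contain $\alpha_i(\xi^2-\xi^{*2})$ with $(4p^2-B)\alpha=-4p(1,1,0)^\top$, so that
\begin{equation}
\alpha_x+\alpha_y=-\frac{24p^3(4p^2-3K_z)}{\chi(4p^2)},\qquad
T=\sum_i\alpha_i=-\frac{24p^3(4p^2-2K_z)}{\chi(4p^2)} .
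\end{equation}
Since $(p\pm q)^2-\Omega_3^2=2(s\pm pq)$, the third scissors mode responds as
\begin{equation}
W_{yz}=\Big(-\frac{p+q}{s+pq}\,\xi\zeta+\frac{p-q}{s-pq}\,\xi\zeta^*\Big)-{\rm c.c.}
\end{equation}
The terms $\xi|\xi|^2$ and $\xi|\zeta|^2$ of $E_{xy}$ then give
\begin{equation}
2p\,\delta=\big[6+2p(\alpha_x+\alpha_y)-pT\big]|\xi|^2+4\Big[1-\frac{p^2K_z}{p^2q^2-s^2}\Big]|\zeta|^2 .
\end{equation}
The two brackets equal $24K_xK_y(8p^2-5K_z)/\chi(4p^2)$ and $K_xK_y/(p^2q^2-s^2)$. With Eq.~(\ref{ell}) this yields $h_{11}$ and $h_{12}$ in Eq.~(\ref{kerr}), and $h_{22}$ follows by interchanging $y$ with $z$ and $p$ with $q$. For $\omega_x=\omega_y=\omega_z/\lambda$ the coefficient $h_{11}$ is proportional to $(16-5\lambda^2)/(16-7\lambda^2)$, as found for the degenerate quadrupole mode by Dalfovo {\it et al.} \cite{dalfovo}.

\begin{thebibliography}{99}

\bibitem{guery} D. Gu\'ery-Odelin and S. Stringari, Phys. Rev. Lett. {\bf 83}, 4452 (1999).

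\bibitem{marago} O. M. Marag\`o, S. A. Hopkins, J. Arlt, E. Hodby, G. Hechenblaikner, and C. J. Foot, Phys. Rev. Lett. {\bf 84}, 2056 (2000).

\bibitem{hodby} E. Hodby, O. M. Marag\`o, G. Hechenblaikner, and C. J. Foot, Phys. Rev. Lett. {\bf 86}, 2196 (2001).

\bibitem{hech} G. Hechenblaikner, S. A. Morgan, E. Hodby, O. M. Marag\`o, and C. J. Foot, cond-mat/0105394.

\bibitem{khawaja} U. Al Khawaja and H. T. C. Stoof, Phys. Rev. A {\bf 65}, 013605 (2001); cond-mat/0107567.

\bibitem{khawaja2} U. Al Khawaja, H. Bahlouli, S. M. Alamoudi, and A. Alsunaidi, J. Low Temp. Phys. {\bf 131}, 113 (2003).

\bibitem{mizoguchi} T. Mizoguchi, S. Watabe, and T. Nikuni, arXiv:1612.08268.

\bibitem{dalfovo} F. Dalfovo, C. Minniti, and L. P. Pitaevskii, Phys. Rev. A {\bf 56}, 4855 (1997); cond-mat/9709010.

\bibitem{meister} M. Meister, S. Arnold, D. Moll, M. Eckart, E. Kajari, M. A. Efremov, R. Walser, and W. P. Schleich, arXiv:1701.06789.

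\bibitem{akn} V. I. Arnold, V. V. Kozlov, and A. I. Neishtadt, {\it Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed. (Springer, Berlin, 2006).

\bibitem{verhulst} J. M. Tuwankotta and F. Verhulst, SIAM J. Appl. Math. {\bf 61}, 1369 (2000).

\bibitem{garnier} R. Garnier, Rend. Circ. Mat. Palermo {\bf 43}, 155 (1919).

\bibitem{christo} D. N. Christodoulides and R. I. Joseph, Opt. Lett. {\bf 13}, 53 (1988).

\bibitem{stalin} S. Stalin, R. Ramakrishnan, M. Senthilvelan, and M. Lakshmanan, arXiv:1810.01331.

\bibitem{sanders} J. A. Sanders, Celest. Mech. {\bf 16}, 421 (1978).

\end{thebibliography}
\end{document}
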